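\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elliptic proof of the CR gap theorem]{An Elliptic Proof of the Optimal Gap Theorem in a Complete Strictly Pseudoconvex CR $(2n+1)$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32V05, 32V20; Secondary 53C25.}
\keywords{Gap theorem, Sasakian manifold, CR Poisson equation, Bochner formula, maximum principle}

\begin{abstract}
We give a short proof of the CR gap theorem of Chang and Fan. If a complete noncompact strictly pseudoconvex CR manifold with vanishing torsion and nonnegative bisectional curvature is not flat, then the average of its Tanaka-Webster scalar curvature over a large ball of radius $R$ is at least $cR^{-2}$. The proof uses one scalar Dirichlet problem, an integration by parts and the maximum principle. No heat flow of forms and no Li-Yau-Hamilton inequality is needed.
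\end{abstract}

\maketitle

\section{Introduction}

Gap theorems in K\"ahler geometry grew out of work on the conjecture that positive bisectional curvature forces a complete noncompact K\"ahler manifold to be biholomorphic to $\mathbf{C}^{m}$. (A solution was recently announced in \cite{oa}. It plays no role here.) Mok, Siu and Yau \cite{msy} showed, for $m\geq2$, that nonnegative bisectional curvature, maximal volume growth and scalar curvature decay $S=O(r^{-2-\varepsilon})$ imply flatness. They solved the Poisson equation with source $S$ and used a Bochner formula to see that the solution is a potential for the Ricci form. Ni and Tam \cite{nt1} dropped the volume hypothesis and asked only that the averages of $S$ be $o(r^{-2})$, but they needed a growth condition on $\int S^{2}$.

That last condition was removed by Ni \cite{ni}. His proof deforms the Ricci form by the Hodge-Laplace heat equation, shows that it stays closed and nonnegative, and applies a Li-Yau-Hamilton inequality. The later proof of Ni and Tam \cite{nt2} uses the same flow and inequality; see also the extension by Ni and Niu \cite{nn}. Chang and Fan \cite{cf} carried the method over to CR manifolds, where it also requires special exhaustion domains to handle characteristic boundary points. Another approach, through the CR Poincar\'e-Lelong equation, is taken in \cite{cchl} under a growth condition on $\int|Ric|^{2}$. The purpose of this paper is to give a simpler proof of the theorem of \cite{cf}.

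\begin{thm}\label{main}
Let $(M,J,\theta)$ be a complete noncompact strictly pseudoconvex CR $(2n+1)$-manifold with vanishing torsion and nonnegative bisectional curvature. Denote by $S$ its Tanaka-Webster scalar curvature and by $V_{o}(R)$ the volume of the Carnot-Carath\'eodory ball $B_{o}(R)$. If $M$ is not flat, then for every $o\in M$
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\frac{R^{2}}{V_{o}(R)}\int_{B_{o}(R)}S\,d\mu>0 .
\end{equation}
In particular, $M$ is flat if $V_{o}(R)^{-1}\int_{B_{o}(R)}S\,d\mu=o(R^{-2})$ for some $o\in M$.
\end{thm}

The idea is to work at a single scale $R$ and to settle for an approximate potential of the Ricci form. Let $k$ be the average of $S$ at that scale. We solve $\Delta_{b}u=2S$ with zero boundary values on a tube around a Reeb orbit, and put
\[
E_{\alpha\bar\beta}=R_{\alpha\bar\beta}-u_{\alpha\bar\beta}.
\]
This tensor is closed and trace-free. Hence $|E|^{2}$ is subharmonic, and $E$ is also divergence-free. The second fact lets us integrate by parts in $\int|E|^{2}=\int\langle E,Ric\rangle-\int\langle E,u_{\alpha\bar\beta}\rangle$. Together with the mean value inequality this gives $|E|\leq Ck$ from $L^{1}$ information alone, so no bound on $\int S^{2}$ is needed. Thus $u_{\alpha\bar\beta}\geq-Ck\,\delta_{\alpha\beta}$. Comparing $u$ with the logarithm of the distance to the orbit then shows that $S\leq CR^{2}k/\delta^{2}$ at some point within a prescribed distance $\delta$ of the orbit. This gives \eqref{liminf} directly.

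Several ingredients are borrowed. The subharmonicity of $|E|^{2}$ is the observation of \cite{msy}. The maximum principle in a single complex direction comes from Liu's three-circle theorem \cite{liu}, which has a Sasakian version in \cite{chl}. The test function in Lemma \ref{poisson} is of the type used in \cite{bg}, the absorption of a supremum in Proposition \ref{error} is in the spirit of \cite{ls}, and the counting argument in Section \ref{s5} follows the covering lemma of \cite{kw}. All of these are proved below in the form needed. The step we have not found in earlier work is the estimate of Proposition \ref{error}, which replaces the heat flow. Apart from textbook material, we quote only the doubling and Poincar\'e inequalities of \cite{bbg} and their standard consequences.

Section \ref{s2} fixes notation and states the quoted results. Section \ref{s3} constructs $u$ and estimates $E$. Section \ref{s4} contains the maximum principle, and Section \ref{s5} proves Theorem \ref{main}.

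\section{Preliminary}\label{s2}

Throughout, $(M,J,\theta)$ is a connected complete strictly pseudoconvex CR $(2n+1)$-manifold with vanishing torsion and nonnegative bisectional curvature. The letter $C$ denotes constants depending only on $n$. Integrals are taken with respect to $d\mu=\theta\wedge(d\theta)^{n}$, and $\fint$ denotes an average.

Let $\xi=\ker\theta$ and let $T$ be the Reeb field. For a tangent vector $X$, let $|X|_{\xi}$ be the Levi norm of its $\xi$-component. The Webster metric $g=|\cdot|_{\xi}^{2}+\theta^{2}$ has Laplacian $\Delta_{b}+T^{2}$, and its volume form is a constant multiple of $d\mu$. We write Tanaka-Webster derivatives in a unitary frame $\{Z_{\alpha}\}$ of $T_{1,0}$, as in \cite{lee}, and sum over repeated indices. For real $u$,
\[
\Delta_{b}u=u_{\alpha\bar\alpha}+u_{\bar\alpha\alpha},\qquad|\nabla_{b}u|^{2}=2u_{\alpha}u_{\bar\alpha}.
\]
The curvature hypothesis says that each $R_{\alpha\bar\alpha\beta\bar\beta}$ is nonnegative in every unitary frame. Hence $Ric\geq0$ and $|Ric|\leq S$. Since $S$ is the sum of the $R_{\alpha\bar\alpha\beta\bar\beta}$, polarization shows that $M$ is flat, that is, $R_{\alpha\bar\beta\gamma\bar\delta}\equiv0$, exactly when $S\equiv0$.

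Because the torsion vanishes, the flow $\varphi_{s}$ of $T$ preserves $\theta$ and $J$. A function or a tensor on $\xi$ is called \emph{basic} if its Lie derivative along $T$ is zero. For example, $Ric$ and $S$ are basic. Locally, the quotient by the flow is a Riemannian submersion onto a K\"ahler manifold, and the Tanaka-Webster connection and curvature on $\xi$ are the pull-backs of the K\"ahler ones (see \cite[Chapter 7]{boyer}). So the formulas of K\"ahler geometry apply to basic tensors. In particular, a basic function satisfies $\Delta_{b}u=2u_{\alpha\bar\alpha}$, and a basic Hermitian tensor satisfies
\begin{equation}\label{comm}
\eta_{\alpha\bar\beta,\lambda\bar\mu}-\eta_{\alpha\bar\beta,\bar\mu\lambda}
=R_{\alpha\bar\rho\lambda\bar\mu}\eta_{\rho\bar\beta}-R_{\rho\bar\beta\lambda\bar\mu}\eta_{\alpha\bar\rho}.
\end{equation}
Moreover, the Ricci tensor and the complex Hessian $u_{\alpha\bar\beta}$ of a basic function are closed:
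\begin{equation}\label{closed}
\eta_{\alpha\bar\beta,\gamma}=\eta_{\gamma\bar\beta,\alpha},\qquad
\eta_{\alpha\bar\beta,\bar\gamma}=\eta_{\alpha\bar\gamma,\bar\beta}.
\end{equation}

Let $d$ be the Carnot-Carath\'eodory distance. Completeness means that closed $d$-balls are compact. The flow preserves the length of horizontal curves, so it exists at the end point of such a curve for as long as it exists at the initial point. All points therefore have the same interval of existence, which must be $\mathbf{R}$. Any curve $c:[0,1]\to M$ can now be slid along the flow to the horizontal curve $\varphi_{\tau(t)}(c(t))$, where $\tau(t)=\int_{t}^{1}\theta(c')$. Thus
\begin{equation}\label{slide}
d\big(\varphi_{\tau(0)}(c(0)),\,c(1)\big)\leq\int_{0}^{1}|c'|_{\xi}\,dt .
\end{equation}
It follows that $g$-bounded sets are relatively compact, so $g$ is complete as well.

Finally, we state the analytic input. By Baudoin, Bonnefont and Garofalo \cite{bbg}, completeness, vanishing torsion and $Ric\geq0$ imply, for all $x$ and $s>0$,
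\begin{equation}\label{dp}
V_{x}(2s)\leq CV_{x}(s),\qquad
\int_{B_{x}(s)}\Big|f-\fint_{B_{x}(s)}f\Big|^{2}\leq Cs^{2}\int_{B_{x}(s)}|\nabla_{b}f|^{2}.
\end{equation}
When $M$ is noncompact, \eqref{dp} has the following standard consequences, with exponents $\nu>0$ and $\chi>1$ depending only on $n$:
\begin{align}
V_{x}(t)&\leq C(t/s)^{\nu}\,V_{z}(s) &&\text{if } z\in B_{x}(t),\ 0<s\leq t,\label{vol}\\
\Big(\fint_{B_{x}(s)}|f|^{2\chi}\Big)^{1/\chi}&\leq Cs^{2}\fint_{B_{x}(s)}|\nabla_{b}f|^{2} &&\text{if } f\in C_{0}^{\infty}(B_{x}(s)),\label{sob}\\
f(x)^{2}&\leq C\fint_{B_{x}(s)}f^{2} &&\text{if } f\geq0,\ \Delta_{b}f\geq0\text{ on }B_{x}(s).\label{mv}
\end{align}
Inequality \eqref{vol} is iterated doubling. Inequality \eqref{sob} is \cite[Theorem 2.1]{sc}, where an extra term $C\fint f^{2}$ appears on the right. That term is absorbed by the Poincar\'e inequality on $B_{x}(3s)$, because $f$ vanishes on a ball $B_{z}(s)$ with $d(x,z)=2s$. Inequality \eqref{mv} follows from \eqref{sob} by Moser iteration (see \cite{sc,sc2}).

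\section{Estimates for the CR Poisson Equation}\label{s3}

In this section and the next, $M$ is noncompact, and $p$ is a point with $S(p)>0$ whose Reeb orbit has compact closure $\mathcal{O}$. Section \ref{s5} reduces the theorem to this situation. Put
\[
r(x)=d(x,\mathcal{O}),\qquad D=\max_{q\in\mathcal{O}}d(p,q).
\]
The function $r$ is invariant under the flow, and $r\leq d(p,\cdot)\leq r+D$. Fix $R>D$ and set
\[
\Omega=\{r<4R\},\qquad B=B_{p}(5R),\qquad k=\fint_{B}S>0 .
\]
Then $B_{p}(4R)\subset\Omega\subset B$.

\begin{lem}\label{poisson}
There is a smooth basic function $u\leq0$ on $\Omega$ with $u_{\alpha\bar\alpha}=S$ and
\begin{equation}\label{l1}
\int_{\Omega}\big(|u|+R|\nabla_{b}u|\big)\leq CR^{2}k\,V_{p}(5R).
\end{equation}
\end{lem}

\begin{proof}
We use the Riemannian Sobolev space $H_{0}^{1}(\Omega)$ of $g$, with functions extended by zero to $B$. By \eqref{sob} and the Riesz representation theorem, there is a unique $v\in H_{0}^{1}(\Omega)$ with
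\begin{equation}\label{weak}
\int g(\nabla v,\nabla f)=2\int Sf\qquad\text{for all }f\in H_{0}^{1}(\Omega).
\end{equation}
It is smooth in $\Omega$ by interior elliptic regularity, and it is nonnegative because $S\geq0$. The flow preserves $g$, $\Omega$ and $S$, so uniqueness gives $v\circ\varphi_{s}=v$. Hence $\nabla v=\nabla_{b}v$ and $\Delta_{b}v=-2S$. We take $u=-v$.

Let $w=1+v/(R^{2}k)$ and $a=(\chi-1)/(\chi+1)$, so that $(1-a)\chi=1+a$. Choosing $f=1-w^{-a}\leq1$ in \eqref{weak} gives
\[
\fint_{B}w^{-1-a}|\nabla_{b}w|^{2}\leq\frac{2}{aR^{2}} .
\]
Now \eqref{sob}, applied to $w^{(1-a)/2}-1\in H_{0}^{1}(\Omega)$, yields $\fint_{B}w^{1+a}\leq C$. Therefore $\fint_{B}w\leq C$, and the Cauchy-Schwarz inequality gives $\fint_{B}|\nabla_{b}w|\leq C/R$. These two bounds imply \eqref{l1}.
\end{proof}

The next estimate is the heart of the proof.

\begin{prop}\label{error}
The tensor $E_{\alpha\bar\beta}=R_{\alpha\bar\beta}-u_{\alpha\bar\beta}$ satisfies $|E|\leq Ck$ on $\{r\leq R\}$.
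\end{prop}

\begin{proof}
The tensor $E$ is basic and trace-free, and it satisfies \eqref{closed}. Hence
\begin{equation}\label{div}
E_{\gamma\bar\beta,\bar\gamma}=E_{\gamma\bar\gamma,\bar\beta}=0 .
\end{equation}
By \eqref{closed}, \eqref{comm} and \eqref{div},
\[
E_{\alpha\bar\beta,\gamma\bar\gamma}=E_{\gamma\bar\beta,\alpha\bar\gamma}
=R_{\alpha\bar\rho}E_{\rho\bar\beta}-R_{\rho\bar\beta\alpha\bar\gamma}E_{\gamma\bar\rho}.
\]
At a point where $E$ is diagonal with eigenvalues $\lambda_{\alpha}$, this gives
\begin{equation}\label{bochner}
\frac12\Delta_{b}|E|^{2}=2\sum_{\alpha,\beta,\gamma}|E_{\alpha\bar\beta,\gamma}|^{2}
+\sum_{\alpha,\gamma}R_{\alpha\bar\alpha\gamma\bar\gamma}(\lambda_{\alpha}-\lambda_{\gamma})^{2}\geq0 .
\end{equation}
Next, write $|E|^{2}=E_{\beta\bar\alpha}(R_{\alpha\bar\beta}-u_{\alpha\bar\beta})$ and integrate by parts using \eqref{div}. For any cut-off function $0\leq\zeta\leq1$ with compact support in $\Omega$,
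\begin{equation}\label{parts}
\int\zeta|E|^{2}=\int E_{\beta\bar\alpha}\big(\zeta R_{\alpha\bar\beta}+u_{\alpha}\zeta_{\bar\beta}\big)
\leq\int|E|\big(\zeta S+|\nabla_{b}u||\nabla_{b}\zeta|\big).
\end{equation}

Let $\sigma=3R-d(p,\cdot)$, and let $z$ maximize $\sigma^{\nu+1}|E|$ on the compact set $\{\sigma\geq0\}\subset\Omega$. We may assume that the maximum is positive. Put $s=\sigma(z)/2\leq3R/2$. On $B_{z}(s)$ we have $\sigma\geq s$, and so
\begin{equation}\label{pick}
|E|\leq2^{\nu+1}|E(z)|\qquad\text{on }B_{z}(s).
\end{equation}
By \eqref{bochner}, the mean value inequality \eqref{mv} applies to $|E|^{2}$. With \eqref{pick} it gives
\[
|E(z)|^{4}\leq C\fint_{B_{z}(s/2)}|E|^{4}\leq C|E(z)|^{2}\fint_{B_{z}(s/2)}|E|^{2}.
\]
Take for $\zeta$ a Lipschitz function of $d(z,\cdot)$ which equals $1$ on $B_{z}(s/2)$, has compact support in $B_{z}(s)$, and satisfies $|\nabla_{b}\zeta|\leq4/s$. By \eqref{parts} and \eqref{pick}, followed by \eqref{l1} and \eqref{vol},
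\[
|E(z)|^{2}\leq\frac{C|E(z)|}{V_{z}(s/2)}\int_{\Omega}\Big(S+\frac{|\nabla_{b}u|}{s}\Big)
\leq C|E(z)|\Big(\frac{R}{s}\Big)^{\nu+1}k .
\]
Thus the maximum of $\sigma^{\nu+1}|E|$ is at most $CR^{\nu+1}k$. On $\{r\leq R\}$ we have $\sigma\geq R$, and the proposition follows.
\end{proof}

\section{A Maximum Principle of Three-Circle Type}\label{s4}

We first need a complex Hessian comparison for $r^{2}$. It is the transverse form of the K\"ahler comparison theorem of Li and Wang \cite{lw}, stated so as to be valid at every point.

\begin{lem}\label{barrier}
Let $x\in M$ and $\ell=r(x)$. There is a smooth basic function $Q\geq r^{2}$ near $x$ such that, at $x$,
\[
Q=\ell^{2},\qquad|\nabla_{b}Q|=2\ell,\qquad(Q_{\alpha\bar\beta})\leq2(\delta_{\alpha\beta}).
\]
\end{lem}

\begin{proof}
Since $\mathcal{O}$ is invariant under the flow, \eqref{slide} shows that
\begin{equation}\label{len}
r(c(1))\leq\int_{0}^{1}|c'|_{\xi}\,dt\qquad\text{whenever }c(0)\in\mathcal{O}.
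\end{equation}
Let $\gamma:[0,1]\to M$ be a shortest $g$-geodesic from $\mathcal{O}$ to $x$. Its length is at most $\ell$, so by \eqref{len} it is horizontal and has speed $\ell$. Extend each small $X\in\xi_{x}$ to a Tanaka-Webster parallel field $X(t)$ along $\gamma$. Using the exponential map of $g$, define for small $s$
\[
c_{X}(t)=\exp_{\gamma(t)}\big(tX(t)\big),\qquad
Q\big(\varphi_{s}(\exp_{x}X)\big)=\int_{0}^{1}|c_{X}'|_{\xi}^{2}\,dt .
\]
Then $Q$ is smooth and basic near $x$, and $Q\geq r^{2}$ by \eqref{len}.

For each $t$, the integrand can be computed in a local K\"ahler quotient, since horizontal geodesics project to geodesics. There $c_{X}'(t)$ is the value at time $1$ of the Jacobi field along the geodesic with initial velocity $tX(t)$ which has initial value $\gamma'(t)$ and initial derivative $X(t)$. Write $K(X,Y)=\langle R(X,Y)Y,X\rangle$ for the curvature of the quotient. Taylor expansion of the squared length of this Jacobi field gives
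\[
Q(\exp_{x}X)=\ell^{2}+2\langle\gamma'(1),X\rangle+|X|^{2}-\int_{0}^{1}t^{2}K\big(X(t),\gamma'(t)\big)\,dt+O(|X|^{3}).
\]
This proves the first two assertions. For the third, note that $K(X,\gamma')+K(JX,\gamma')$ is a bisectional curvature, hence nonnegative, and that $X$ serves as a normal coordinate on the quotient. So for a unit vector $X$ and $Z_{1}=(X-iJX)/\sqrt2$,
\[
2Q_{1\bar1}=\nabla^{2}Q(X,X)+\nabla^{2}Q(JX,JX)\leq4 .\qedhere
\]
\end{proof}

\begin{prop}\label{max}
Let $A>0$ and $0<2\delta\leq R$. Let $u$ be a smooth basic function near $\{r\leq R\}$ with
\[
u\leq0,\qquad(u_{\alpha\bar\beta})\geq-A(\delta_{\alpha\beta})\qquad\text{on }\{r\leq R\}.
\]
Suppose that $u(y)\geq-AR^{2}$ at some point $y$ with $r(y)\leq R/2$. Then there is a point $x$ with $r(x)\leq\delta$ and
\[
u_{\alpha\bar\alpha}(x)\leq4nAR^{2}/\delta^{2}.
\]
\end{prop}

\begin{proof}
Let $\Phi(t)=t$ for $t\leq1$ and $\Phi(t)=1+\log t$ for $t\geq1$. Put
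\[
\Psi(t)=2AR^{2}\,\Phi(t/\delta^{2})-At .
\]
Then $\Psi'\geq A$ on $[0,R^{2}]$, and
\[
\Psi(R^{2})-\Psi(R^{2}/4)=\big(2\log4-\tfrac34\big)AR^{2}>AR^{2}.
\]
So $u-\Psi(r^{2})$ is larger at $y$ than anywhere on $\{r=R\}$. Its maximum over the compact set $\{r\leq R\}$ is therefore attained at a point $x$ with $\ell=r(x)<R$. Let $Q$ be given by Lemma \ref{barrier}.

Suppose that $\ell>\delta$. Since $\Psi$ is increasing, the function $u-\Psi(Q)$ has a local maximum at $x$, and it is smooth there. Choose the frame so that $|Q_{1}|^{2}=2\ell^{2}$ at $x$. Then
\[
u_{1\bar1}\leq\Psi'Q_{1\bar1}+\Psi''|Q_{1}|^{2}
\leq2\Big(\frac{2AR^{2}}{\ell^{2}}-A\Big)-\frac{2AR^{2}}{\ell^{4}}\cdot2\ell^{2}=-2A ,
\]
contrary to the hypothesis.

Hence $\ell\leq\delta$. Put $b=2AR^{2}/\delta^{2}-A>0$. We have $\Psi(t)\leq bt$, with equality at $t=\ell^{2}$. So $u-bQ$ has a local maximum at $x$, and $u_{\alpha\bar\alpha}(x)\leq bQ_{\alpha\bar\alpha}(x)\leq2nb$.
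\end{proof}

\section{Proof of the CR Optimal Gap Theorem}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is not flat, and choose $p$ with $S(p)>0$. For $R\geq d(o,p)$ we have $B_{p}(R)\subset B_{o}(2R)\subset B_{p}(3R)$, so doubling gives $\fint_{B_{p}(R)}S\leq C\fint_{B_{o}(2R)}S$. It is therefore enough to prove \eqref{liminf} for $o=p$.

\medskip
\textbf{Step 1: The orbit of $p$ has compact closure $\mathcal{O}$.} Since $S$ is basic, it equals $S(p)$ on $\mathcal{O}$. Fix $\delta>0$ such that $S\geq S(p)/2$ on $\{r\leq\delta\}$. Let $R>\max(D,2\delta)$, and let $k$ and $u$ be as in Section \ref{s3}. Since $Ric\geq0$, Proposition \ref{error} gives
\[
(u_{\alpha\bar\beta})\geq-(E_{\alpha\bar\beta})\geq-Ck\,(\delta_{\alpha\beta})\qquad\text{on }\{r\leq R\}.
\]
By \eqref{l1} and doubling, $u(y)\geq-CR^{2}k$ at some $y\in B_{p}(R/2)$. Now apply Proposition \ref{max} with $A=Ck$. Because $u_{\alpha\bar\alpha}=S$, we obtain
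\[
\delta^{2}S(p)\leq CR^{2}\fint_{B_{p}(5R)}S .
\]
The left side is positive and does not depend on $R$. This proves \eqref{liminf}.

\medskip
\textbf{Step 2: The orbit of $p$ does not have compact closure.} The isometry group of $(M,g)$ is locally compact and acts properly. By Weil's lemma \cite[Theorem 9.1]{hr}, a one-parameter subgroup of a locally compact group either is relatively compact or is a topologically embedded copy of $\mathbf{R}$. The first alternative is excluded for $\{\varphi_{s}\}$. Hence $\Gamma=\{\varphi_{j}:j\in\mathbf{Z}\}$ is discrete and infinite cyclic, and so it acts properly discontinuously and freely.

The quotient $M'=M/\Gamma$ is complete, has the same local geometry as $M$, and has periodic Reeb flow. Let $p'$ be the image of $p$. Then \eqref{liminf} holds on $M'$ at $p'$: by Step 1 if $M'$ is noncompact, and trivially if $M'$ is compact.

It remains to compare averages. The ball $B_{p'}(R)$ is the image of $B_{p}(R)$. Let $N$ be the number of integers $j$ with $d(p,\varphi_{j}(p))<2R$. For $x\in B_{p}(R)$, the triangle inequality gives
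\[
\varphi_{j}(x)\in B_{p}(R)\ \Longrightarrow\ d(p,\varphi_{j}(p))<2R\ \Longrightarrow\ \varphi_{j}(x)\in B_{p}(3R).
\]
So each point of $B_{p'}(R)$ has at most $N$ lifts in $B_{p}(R)$ and at least $N$ lifts in $B_{p}(3R)$. Therefore $V_{p}(R)\leq NV_{p'}(R)$ and $N\int_{B_{p'}(R)}S\leq\int_{B_{p}(3R)}S$. By doubling,
\[
\fint_{B_{p'}(R)}S\leq\frac{1}{V_{p}(R)}\int_{B_{p}(3R)}S\leq C\fint_{B_{p}(3R)}S ,
\]
and \eqref{liminf} follows on $M$.
\end{proof}

\begin{rem}
The same argument proves Ni's K\"ahler theorem \cite{ni}, including its $\liminf$ form. In that setting there is no flow, $\mathcal{O}=\{p\}$, Step 2 is unnecessary, and \eqref{dp} is due to Bishop-Gromov and Buser.
\end{rem}

\begin{thebibliography}{CCHL}

\bibitem[BBG]{bbg} F. Baudoin, M. Bonnefont and N. Garofalo, \emph{A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality}, Math. Ann. 358 (2014), 833--860; arXiv:1007.1600.

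\bibitem[BG1]{bg} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem[BG2]{boyer} C. P. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.

\bibitem[CCHL]{cchl} D.-C. Chang, S.-C. Chang, Y. Han and C. Lin, \emph{On the CR Poincar\'e-Lelong equation, Yamabe steady solitons and structures of complete noncompact Sasakian manifolds}, arXiv:1804.03526.

\bibitem[CF]{cf} S.-C. Chang and Y.-W. Fan, \emph{An optimal gap theorem in a complete strictly pseudoconvex CR $(2n+1)$-manifold}, arXiv:1504.00786.

\bibitem[CHL]{chl} S.-C. Chang, Y. Han and C. Lin, \emph{On the three-circle theorem and its applications in Sasakian manifolds}, arXiv:1801.08858.

\bibitem[HR]{hr} E. Hewitt and K. A. Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.

\bibitem[KW]{kw} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

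\bibitem[Le]{lee} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. 110 (1988), 157--178.

\bibitem[LS]{ls} P. Li and R. Schoen, \emph{$L^{p}$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984), 279--301.

\bibitem[LW]{lw} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. 69 (2005), 43--74.

\bibitem[Liu]{liu} G. Liu, \emph{Three circle theorems on K\"ahler manifolds and applications}, arXiv:1308.0710.

\bibitem[MSY]{msy} N. Mok, Y.-T. Siu and S.-T. Yau, \emph{The Poincar\'e-Lelong equation on complete K\"ahler manifolds}, Compositio Math. 44 (1981), 183--218.

\bibitem[N]{ni} L. Ni, \emph{An optimal gap theorem}, Invent. Math. 189 (2012), 737--761; arXiv:1104.3185.

\bibitem[NN]{nn} L. Ni and Y. Niu, \emph{Gap theorem on K\"ahler manifold with nonnegative orthogonal bisectional curvature}, arXiv:1708.03534.

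\bibitem[NT1]{nt1} L. Ni and L.-F. Tam, \emph{Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature}, J. Differential Geom. 64 (2003), 457--524.

\bibitem[NT2]{nt2} L. Ni and L.-F. Tam, \emph{Poincar\'e-Lelong equation via the Hodge Laplace heat equation}, Compos. Math. 149 (2013), 1856--1870; arXiv:1109.6102.

\bibitem[O]{oa} OpenAI, \emph{Uniformization of complete K\"ahler manifolds with positive bisectional curvature}, preprint, September 2026, github.com/openai/math.

\bibitem[SC1]{sc} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices 1992, no. 2, 27--38.

\bibitem[SC2]{sc2} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
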